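\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

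\begin{document}

\begin{center}
{\Large\bf Simple smooth modules over deformed $W$-algebras and applications to the deformed Virasoro algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\begin{abstract}\normalsize
The simple smooth modules over the Virasoro, Neveu--Schwarz and Ramond algebras are known in terms of simple modules over finite dimensional solvable Lie (super)algebras. We solve the corresponding problem for the two-parameter deformed $W$-algebra of $\mathfrak{gl}_r$, for every $r$ and generic parameters. Here the answer is an explicit list. The simple smooth modules correspond bijectively to the finite multisets of pairs $(\mu,a)\in\Q\times\CC^*$ in which the denominators of the numbers $\mu$ add up to at most $r$. Each module is generated by a common eigenvector of the modes lying on a Newton polygon. We deduce the classification of simple smooth modules over the deformed Virasoro algebra.
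\end{abstract}

\section{Introduction}

The deformed Virasoro algebra was found by Shiraishi, Kubo, Awata and Odake \cite{SKAO} in their study of Macdonald polynomials. Its analogues of higher rank, the deformed $W$-algebras, were introduced in \cite{AKOS,FF}. They depend on two parameters, and the commutator of two generators is an infinite quadratic expression. Negu\c{t} \cite{N1,N2} realized the deformed $W$-algebra $\W_r$ of $\mathfrak{gl}_r$ as a quotient of a completed half of the elliptic Hall algebra of Burban and Schiffmann \cite{BS}.

Most of the work on representations of these algebras concerns highest weight modules. Free field realizations were given in \cite{SKAO,AKOS,FF} and related to the Ding--Iohara algebra in \cite{FHSSY}. Bouwknegt and Pilch \cite{BP} proved the Kac determinant formula for the deformed Virasoro algebra, and generic Verma modules over $\W_r$ were realized geometrically in \cite{N1}. Some other modules have also appeared. Whittaker vectors were studied in connection with five-dimensional gauge theory \cite{AY,Ta}. Bershtein and Gonin constructed twisted deformed $W$-algebras and modules over them, for special parameters in \cite{BG1} and in the Virasoro case in \cite{BG2}.

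Highest weight modules and Whittaker modules are smooth, which means that the generating currents act as fields. Mazorchuk and Zhao \cite{MZ} showed that a simple smooth Virasoro module is a highest weight module or is induced from a simple module over a finite dimensional solvable Lie algebra. Analogous theorems were proved for the Neveu--Schwarz algebra by Liu, Pei and Xia \cite{LPX}, and for the Ramond algebra by Chen, Yao and Zhao \cite{CYZ}. More recently, families of simple Whittaker modules were constructed for the undeformed $W_3$-algebra \cite{AdY} and for quantum affine algebras \cite{FT}. As far as we know, the simple smooth modules had not been classified for the deformed $W$-algebras, even in the Virasoro case.

We give this classification for all $\W_r$, assuming that the two parameters are algebraically independent. No classification problem for an auxiliary algebra remains in the answer. Place the mode $W_{k,n}$ of the $k$-th current at the point $(k,n)$ of the plane. Every simple smooth module is generated by a vector which is killed by the modes above a concave lattice polygon and is an eigenvector for the modes on it, with nonzero eigenvalues at the vertices. The polygon and the eigenvalues are otherwise arbitrary, and they form a complete invariant. They resemble the formal invariants of a $q$-difference equation \cite{PR}.

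The strategy comes from \cite{MZ,CYZ}. There one chooses the smallest $t$ for which some nonzero vector is killed by all modes beyond $t$. If $t>0$, the top mode acts injectively on these vectors, and submodules are controlled by lowering the degree of their elements. If $t=0$, a free action of the top modes is excluded in \cite[Theorem 4.1]{CYZ} by comparison with Verma modules. We replace $t$ by a minimal polygon and the top mode by the modes at its vertices. The second argument is now needed for every polygon, and the Verma type modules involved may be reducible. We therefore prove a linkage principle, by removing the edges of the polygon one at a time.

Section \ref{Sec Pre} contains the definitions and the results that we quote. In section \ref{Sec Construction} we attach a simple module $L(\phi)$ to each Newton datum $\phi$, see Theorem \ref{Th construction}. In section \ref{Sec Classification} we show that there are no other simple smooth modules, see Theorem \ref{Th main}, and give a sufficient condition for a Verma type module to be simple. Section \ref{Sec Vir} treats the deformed Virasoro algebra, see Proposition \ref{Prop Vir}. Examples are collected in section \ref{Sec Examples}.

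Throughout, $\N$ is the set of nonnegative integers, and $q_1,q_2\in\CC$ are algebraically independent over $\Q$. We put
$$q=q_1q_2,\qquad \kappa_m=(1-q_1^m)(1-q_2^m),\qquad
\zeta(x)=\frac{(1-q_1x)(1-q_2x)}{(1-x)(1-qx)}=\exp\sum_{m\ge1}\frac{\kappa_mx^m}{m}.$$
In sections \ref{Sec Pre} and \ref{Sec Construction} the ground field is any algebraically closed field $\K\supseteq\CC$. Afterwards it is $\CC$.

\section{Preliminaries}\label{Sec Pre}

\begin{Definition}
The elliptic Hall algebra $\mathbf E$ is the $\Z^2$-graded algebra generated by elements $P_\bw$ of degree $\bw\in\Z^2\setminus\{0\}$, with the following relations. If $\bw,\bw'$ are collinear, then $[P_\bw,P_{\bw'}]=0$. If $\det(\bw',\bw)>0$, one of $\bw,\bw'$ is primitive, and the triangle with vertices $0,\bw,\bw+\bw'$ has no interior lattice point, then
\begin{equation}\label{equ EHA}
[P_\bw,P_{\bw'}]=\frac{\kappa_s}{q^{-1}-1}\,\Theta_{\bw+\bw'},\qquad s=\gcd(\bw)\gcd(\bw').
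\end{equation}
Here $\sum_{m\ge0}\Theta_{m\be}t^m=\exp\sum_{m\ge1}(1-q^{-m})P_{m\be}t^m/m$ for primitive $\be$.
\end{Definition}

The group $SL_2(\Z)$ acts on $\mathbf E$ by permuting the generators. Let $\HH=\{(k,n)\in\Z^2\mid k\ge1\}$, and let $\E$ be the subalgebra generated by the $P_\bw$ with $\bw\in\HH$. The \emph{slope} of $(k,n)\in\HH$, and of $P_{k,n}$, is $n/k$. We write $\be_\mu$ for the primitive vector of slope $\mu$ in $\HH$. A product of generators of $\E$ is \emph{convex} if their slopes are nondecreasing from left to right. There is one convex product for each finite multiset in $\HH$.

\begin{Theorem}[\cite{BS,S}]\label{Th BS}
The algebra $\E$ is generated by the $P_{1,n}$, $n\in\Z$. The convex products form a basis of $\E$, and those with all slopes in a given interval span a subalgebra.
\end{Theorem}

We denote these subalgebras by $\E^{<\mu}$, $\E^{\le\mu}$ and so on. The one belonging to a single slope $\mu$ is the polynomial algebra $\B_\mu=\K[P_{m\be_\mu}\mid m\ge1]$. Set
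$$\mathsf E_\mu(t)=\exp\Big(-\sum_{m\ge1}P_{m\be_\mu}\frac{t^m}{m}\Big).$$
We identify a series $f\in1+t\K[[t]]$ with the character of $\B_\mu$ which sends $\mathsf E_\mu(t)$ to $f(t)$.

\begin{Definition}
An $\E$-module is smooth if each of its vectors is killed by all $P_\bw$ of sufficiently large slope. For $\nu\in\Q$, a $\nu$-module is an $\E^{<\nu}$-module. An $\infty$-module is a smooth $\E$-module.
\end{Definition}

Let $I_H$ be the left ideal generated by the $P_\bw$ of slope $>H$. By Theorem \ref{Th BS}, the convex products with slopes $\le H$ give a basis of $\E/I_H$. Hence this module has finite dimensional graded components, which vanish in degrees of slope $>H$. In particular it is smooth.

Let $z,\tau$ be variables which commute with $\E$ and satisfy $\tau z=q^{-1}z\tau$. For $\bw=(k,n)$ and $\bw'=(k',n')$, put $X^\bw=(-1)^kz^{-n}\tau^k$ and $\langle\bw,\bw'\rangle=kn'$, so that $X^\bw X^{\bw'}=q^{\langle\bw,\bw'\rangle}X^{\bw+\bw'}$. If $\be_\mu=(k,n)$, put $Y_\mu=q^{(k-1)(n+1)/2}z^{-n}\tau^k$. For $\nu\in\Q\cup\{\infty\}$, define elements $E_\bw$ and $W^\nu_\bw$ by
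\begin{equation}\label{equ W}
\mathsf E_\mu(Y_\mu)=\sum_{i\ge0}E_{i\be_\mu}X^{i\be_\mu},\qquad
\prod_{\mu<\nu}\mathsf E_\mu(Y_\mu)=\sum_{\bw}W^\nu_\bw X^\bw .
\end{equation}
All products over slopes are taken with $\mu$ increasing from left to right. We have $W^\nu_0=1$, and any other $W_\bw^\nu$ is zero unless $\bw\in\HH$ has slope $<\nu$. The elements $W^\nu_\bw$ act on every $\nu$-module. We write $W_\bw=W_\bw^\infty$ and $W_k(z)=\sum_nW_{k,n}z^{-n}$. Thus $W_0(z)=1$ and $W_{1,n}=P_{1,n}$.

Up to the normalization of the generators, these are the currents of Negu\c{t}. We need the following form of their relations; see also \cite{O}. Put
$$\sum_{l\ge0}f^{k,k'}_lx^l=\prod_{i=\max(0,k-k')}^{k-1}\zeta(q^ix),\qquad \delta(x)=\sum_{n\in\Z}x^n .$$

\begin{Theorem}[\cite{N1,N2}]\label{Th Negut}
For $(k,n),(k',n')\in\HH$, an identity
\begin{equation}\label{equ quadratic}
\sum_{l\ge0}f_l^{k,k'}W_{k,n-l}W_{k',n'+l}-\sum_{l\ge0}f_l^{k',k}W_{k',n'-l}W_{k,n+l}
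=\sum c_{j,m}W_{j,m}W_{j',m'}
\end{equation}
holds on all smooth modules. The constants $c_{j,m}$ do not depend on the module. On the right, $m'$ is bounded below and
$$j+j'=k+k',\qquad m+m'=n+n',\qquad 0\le\min(j,j')<\min(k,k').$$
For $k=k'=1$ these identities read
\begin{multline}\label{equ 11}
\zeta(w/z)W_1(z)W_1(w)-\zeta(z/w)W_1(w)W_1(z)\\
=\frac{\kappa_1}{1-q}\big(\delta(qz/w)W_2(w)-\delta(qw/z)W_2(z)\big).
\end{multline}
\end{Theorem}

\begin{Definition}
The deformed $W$-algebra $\W_r$ is obtained from the graded completion of $\E$ with respect to the $I_H$ by imposing $W_k(z)=0$ for $k>r$. A smooth $\W_r$-module is a smooth $\E$-module on which $W_k(z)=0$ for all $k>r$.
\end{Definition}

Equivalently, a smooth $\W_r$-module is a space $M$ with fields $W_k(z)\in{\rm Hom}(M,M((z)))$, zero for $k>r$, which satisfy (\ref{equ quadratic}); see Remark \ref{Rem fields}. We impose no further condition on $W_r(z)$, so $\W_{r-1}$ is a quotient of $\W_r$.

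\begin{Lemma}\label{Lem factor}
Let $u$ be a vector in a $\nu$-module, and let $-\infty\le\mu<\nu$. Suppose that $W^\nu_\bw u=0$ for all $\bw$ of slope $>\mu$. Then $P_\bw u=0$ for all $\bw$ with slope in $(\mu,\nu)$. If $\mu\in\Q$ and $\be=\be_\mu$, then $W^\nu_{i\be}u=E_{i\be}u$, and more generally
\begin{equation}\label{equ factor}
W^\nu_\bw u=\sum_{i\ge0}q^{\langle\bw-i\be,i\be\rangle}W^\mu_{\bw-i\be}E_{i\be}u .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\bw=(k,n)$ have slope in $(\mu,\nu)$. Then $W_\bw^\nu$ is a nonzero multiple of $P_\bw$ plus a combination of convex products with at least two factors. The last factor of such a product has slope in $[n/k,\nu)$ and first index less than $k$. The first assertion follows by induction on $k$, and the rest follows from (\ref{equ W}).
\end{proof}

A vector $u$ in a $\nu$-module is called \emph{$\mu$-extremal of weight $f$} if it is killed by all $P_\bw$ with slope in $(\mu,\nu)$ and $\mathsf E_\mu(t)u=f(t)u$.

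\begin{Definition}
A polygon of length $\rho\in\N$ is a concave piecewise linear function $h$ on $[0,\rho]$, with $h(0)=0$, whose graph has its vertices, including the endpoint, in $\Z^2$. We put $h(k)=-\infty$ for $k>\rho$. A point $(k,n)\in\HH$ is above $h$ if $n>h(k)$. Set
$$\partial h=\{(k,n)\in\HH\mid n=h(k)\},\qquad \Pi_h=\{(k,n)\in\HH\mid n\le h(k)\}.$$
For a $\nu$-module $Q$, let $\Omega^\nu_h(Q)$ be the space of vectors killed by all $W^\nu_\bw$ with $\bw$ above $h$. We write $\Omega_h=\Omega_h^\infty$.
\end{Definition}

From now on the origin is not counted as a vertex.

\begin{Definition}
A Newton datum is a family $\phi=(\phi_\mu)_{\mu\in\Q}$ of polynomials in $1+t\K[t]$, almost all equal to $1$. Its slopes are the $\mu$ with $\phi_\mu\ne1$. Its polygon $h_\phi$ has the edges $(\deg\phi_\mu)\be_\mu$, taken in order of decreasing slope. Its rank is the length of $h_\phi$. Define scalars $\chi_\phi(\bw)$ by
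$$\prod_\mu\phi_\mu(Y_\mu)=\sum_\bw\chi_\phi(\bw)X^\bw .$$
Suppose that the slopes of $\phi$ are less than $\nu$. A nonzero vector $v$ in a $\nu$-module $Q$ has type $\phi$ if $v\in\Omega^\nu_{h_\phi}(Q)$ and $W^\nu_\bw v=\chi_\phi(\bw)v$ for all $\bw\in\partial h_\phi$.
\end{Definition}

By Lemma \ref{Lem factor}, a vector of type $\phi$ is $\mu$-extremal of weight $\phi_\mu$ whenever $\mu<\nu$ and $\phi$ has no slope greater than $\mu$.

Let $\phi^{\ge\nu}$ and $\phi^{<\nu}$ be the truncations of $\phi$ to the indicated slopes, and let $\ba$ be the endpoint of $h_{\phi^{\ge\nu}}$. Then $\chi_\phi=\chi_{\phi^{\ge\nu}}$ on $\partial h_{\phi^{\ge\nu}}$, and
\begin{equation}\label{equ chi}
\chi_\phi(\bw+\ba)=q^{\langle\bw,\ba\rangle}\chi_{\phi^{<\nu}}(\bw)\chi_\phi(\ba)\qquad(\bw\in\partial h_{\phi^{<\nu}}).
\end{equation}
Working edge by edge, we see that $\phi\mapsto\chi_\phi|_{\partial h}$ is a bijection from the data with polygon $h$ to the functions $\partial h\to\K$ which are nonzero at the vertices.

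\section{Construction of simple $\W_r$-modules}\label{Sec Construction}

Fix a polygon $h$ of length $\rho$. The \emph{level} of $W_{k,n}$ is $h(k)-n\in\frac1{\rho!}\Z\cup\{-\infty\}$. A \emph{monomial} is a product of modes $W_\bw$ with $\bw\in\HH$, and its level is the sum of the levels of its factors. It is \emph{ordered} if these levels are nonnegative and nonincreasing from left to right, and factors of equal level have nondecreasing first indices. Since the $W_{1,n}$ generate $\E$, a cyclic smooth module $\E v$ is spanned by monomials applied to $v$.

\begin{Lemma}\label{Lem straight}
Let $M$ be a smooth module, $v\in\Omega_h(M)$, and $x$ a monomial of level $p$. Then $xv$ is a linear combination of vectors $x'v$, where $x'$ is an ordered monomial of level at most $p$ and of the same degree as $x$. In particular $xv=0$ if $p<0$.
\end{Lemma}

\begin{proof}
Write $x=W_{k_1,n_1}\cdots W_{k_s,n_s}$. The case $s\le1$ is clear. We use induction on $\sum k_i$ and, for a fixed value of it, descending induction on $\sum k_i^2$. Let $t_i$ be the level of $W_{k_i,n_i}\cdots W_{k_s,n_s}$. If $t_i<0$ for some $i\ge2$, then $xv=0$ by induction. Otherwise we use a third induction on $t_2+\cdots+t_s\in\frac1{\rho!}\N$, and a fourth on the number of pairs of factors of equal level which stand in the wrong order.

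If $x$ is not ordered, then, since $t_s\ge0$, two adjacent factors $W_{k,n}W_{k',n'}$, in positions $i$ and $i+1$, stand in the wrong order. By (\ref{equ quadratic}), $xv$ is a finite combination of vectors in which this pair is replaced by one of
$$W_{k',n'}W_{k,n},\qquad W_{k,n-l}W_{k',n'+l},\qquad W_{k',n'-l}W_{k,n+l}\quad(l\ge1),\qquad W_{j,m}W_{j',m'}.$$
In the last case $\sum k_i^2$ increases, and the level does not increase because $h$ is concave. In the other cases the level and the multiset of first indices are unchanged, and among the $t$'s only $t_{i+1}$ can change. It decreases, unless we have interchanged two factors of equal level. In that case the number of wrongly ordered pairs decreases.
\end{proof}

Two consequences will be used repeatedly. The modes $W_\bw$ with $\bw\in\partial h$ preserve $\Omega_h(M)$. Also, if $v\in\Omega_h(M)$, then $W_k(z)=0$ on $\E v$ for all $k>\rho$.

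Choose an integer $H\ge h(1)$, and let $\one$ be the generator of $\E/I_H$. Let $\Delta_h$ be the quotient of $\E/I_H$ by the submodule generated by the $W_\bw\one$ with $\bw$ above $h$. This is a graded smooth module. By Lemma \ref{Lem factor}, ${\rm Hom}_\E(\Delta_h,M)=\Omega_h(M)$ for every smooth module $M$.

\begin{Lemma}\label{Lem PBW}
The ordered monomials applied to $\one$ form a basis of $\Delta_h$.
\end{Lemma}

\begin{proof}
For a polygon $g$, let $d_g(\bd)$ be the number of multisets in $\Pi_g$ with sum $\bd$. It is finite, and $\dim(\Delta_g)_\bd\le d_g(\bd)$ by Lemma \ref{Lem straight}. Fix $k_0>\rho$, and call $g$ good if equality holds for all $\bd$ with first coordinate at most $k_0$. We must show that $h$ is good. The segment from $0$ to $(k_0,Hk_0)$ is good by Theorem \ref{Th BS}.

Let $g$ be good, and let $\ba$ be a vertex of $g$. There is a polygon $g'$ of the same length with $\Pi_{g'}=\Pi_g\setminus\{\ba\}$, and $\Delta_{g'}=\Delta_g/\E W_\ba\one$. Since $W_\ba\one\in\Omega_g(\Delta_g)$, the submodule $\E W_\ba\one$ is a quotient of $\Delta_g$ with degrees shifted by $\ba$. Hence
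$$\dim(\Delta_{g'})_\bd\ge d_g(\bd)-d_g(\bd-\ba)=d_{g'}(\bd),$$
so $g'$ is good. Every polygon of length $k_0$ below the above segment is reached from it by finitely many such steps, and is therefore good.

For a large integer $N$, extend $h$ to a polygon $h_N$ of length $k_0$ by an edge of slope $-N$. In the degrees considered, $(\Delta_h)_\bd$ is the direct limit of the finite dimensional spaces $(\Delta_{h_N})_\bd$ under surjective maps. Their dimensions are $d_{h_N}(\bd)\ge d_h(\bd)$. Thus $h$ is good.
\end{proof}

\begin{Remark}\label{Rem fields}\rm
Let $M$ be a space with fields $W_k(z)$, zero for $k>r$, which satisfy (\ref{equ quadratic}). Each $v\in M$ is killed by the modes above some polygon $h$ of length $r$. The proof of Lemma \ref{Lem straight} uses only (\ref{equ quadratic}), and the coefficients it produces do not depend on $M$ or $v$. By Lemma \ref{Lem PBW}, there is a linear map $\Delta_h\to M$ with $\one\mapsto v$ which commutes with all modes. Hence $M$ is a smooth $\W_r$-module.
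\end{Remark}

Let $R_h\subseteq\Delta_h$ be the span of the monomials in the $W_\bw$, $\bw\in\partial h$, applied to $\one$. Since $R_h\subseteq\Omega_h(\Delta_h)={\rm End}_\E(\Delta_h)$, it is an algebra generated by these modes. It acts on $\Delta_h$ on the right and on each $\Omega_h(M)$ on the left. By the last two lemmas, $R_h$ has a basis of ordered monomials of level $0$. Moreover, $\Delta_h$ is a free right $R_h$-module on the ordered monomials whose factors have positive level. The span $F_p\Delta_h$ of the monomials of level at most $p$ is stable under both actions of $R_h$, and is finitely generated for the right action.

Apply (\ref{equ quadratic}) to $\one$ for two points of $\partial h$. The terms with $l\ge1$ vanish. A term on the right has negative level unless $h$ is affine between $j$ and $j'$. Consequently,
\begin{equation}\label{equ commute}
W_\bw,\ W_{\bw'}\ \text{commute in $R_h$ unless $\bw,\bw'$ are interior points of one edge.}
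\end{equation}
In particular, the modes at the vertices are central. To treat the remaining pairs, and to compare types, we describe a way of removing the first edge of a polygon.

Fix $\mu\in\Q$ and write $\be=\be_\mu$, $\B=\B_\mu$. Let $\Lambda_j=\K[x_1,\dots,x_j]^{S_j}$, with augmentation ideal $\Lambda_j^+$ and power sums $p_m$. Let $\NN_j$ be the smallest subspace of $\E^{\le\mu}$ which is stable under ${\rm ad}\,P_{m\be}$ for all $m\ge1$ and contains the components $(\E^{<\mu})_\bw$ with $\det(\bw,\be)=j$. Then $\E^{<\mu}\subseteq\sum_{j\ge0}\NN_j$.

\begin{Lemma}\label{Lem Nj}
The space $\NN_j$ is a finitely generated graded $\Lambda_j$-module such that $[P_{m\be},y]=-\kappa_m\,p_m\cdot y$ for all $m\ge1$ and $y\in\NN_j$.
\end{Lemma}

\begin{proof}
Choose $\bw_0$ with $\det(\bw_0,\be)=1$, and define a linear map
$$\beta_j:\K[x_1^{\pm1},\dots,x_j^{\pm1}]\to\mathbf E,\qquad x_1^{i_1}\cdots x_j^{i_j}\mapsto P_{\bw_0+i_1\be}\cdots P_{\bw_0+i_j\be}.$$
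By (\ref{equ EHA}) we have $[P_{m\be},\beta_j(g)]=-\kappa_m\beta_j(p_mg)$. So the image of $\beta_j$ is a $\Lambda_j$-module with the required property.

By Theorem \ref{Th BS} and the action of $SL_2(\Z)$, every $P_\bw$ with $\det(\bw,\be)=i>0$ lies in the image of $\beta_i$. The automorphism given by $\sigma(\bw)=\bw+\det(\bw,\be)\be$ sends $\beta_i(g)$ to $\beta_i(x_1\cdots x_ig)$. All points $\bw\in\HH$ with $1\le\det(\bw,\be)\le j$ are obtained from finitely many of them by nonnegative powers of $\sigma$. Hence these $P_\bw$ are images of Laurent polynomials whose exponents have a common lower bound $-C$. It follows that $\NN_j$ is a submodule of $\beta_j\big((x_1\cdots x_j)^{-C}\K[x_1,\dots,x_j]\big)$, which is finitely generated over $\Lambda_j$.
\end{proof}

Part (1) of the next lemma is modelled on the behaviour of weights in the theory of $q$-characters \cite{FR}.

\begin{Lemma}\label{Lem edge}
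Let $\mu<\nu$ and $f\in1+t\K[t]$, and let $\fm\subset\B$ be the kernel of the character $f$. Let $Q$ be a $\nu$-module generated by a space $V_0$ of $\mu$-extremal vectors of weight $f$. Let $T$ be the space of vectors of $Q$ killed by some element of $\B\setminus\fm$.
\begin{enumerate}
\item[\rm(1)] Every eigenvector of $\B$ in $Q$ has a weight of the form $f(t)\prod_{i=1}^j\zeta(x_it)$, with $j\ge0$ and $x_i\in\K^*$.
\item[\rm(2)] $T$ is stable under $\E^{<\mu}$, and the $\mu$-module $Q/T$ is generated by the image of $V_0$.
\item[\rm(3)] Let the polygon $g$ consist of the edge $\bb=(\deg f)\be\ne0$ followed by a polygon $g'$ with slopes $<\mu$. Let $V\subseteq\Omega_g^\nu(Q)$ be a $\B$-submodule on which the elements of $\fm$ act locally nilpotently. Then $V$ embeds into $\Omega^\mu_{g'}(Q/T)$, and
$$W^\nu_{\bw+\bb}u\equiv q^{\langle\bw,\bb\rangle}W^\mu_\bw W^\nu_\bb u\pmod T\qquad(u\in V,\ \bw\in\partial g').$$
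\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Theorem \ref{Th BS}, $Q=\E^{<\mu}V_0=\sum_j\NN_jV_0$. By Lemma \ref{Lem Nj}, $\B$ acts on $\NN_jV_0$ through the surjection
$$\theta_j:\B\to\Lambda_j,\qquad \mathsf E_\mu(t)\mapsto f(t)\prod_{i=1}^j\zeta(x_it).$$
We have $\theta_j^{-1}(\Lambda_j^+)=\fm$, and $\theta_{j-1}$ is obtained from $\theta_j$ by setting $x_j=0$. Hence $\B$ acts on any finitely generated $\B$-submodule of $Q$ through some $\theta_j$. The characters of $\Lambda_j$ are evaluations at points of $\K^j$, and (1) follows.

(2) Let $u\in T$. For some $j$, the space $\B u$ is a $\Lambda_j$-module killed by a polynomial $s$ with $s(0)\neq0$. Let each $P_{m\be}$ act on $\NN_i\otimes\B u$ as ${\rm ad}\,P_{m\be}\otimes1+1\otimes P_{m\be}$. Then the multiplication map to $Q$ is $\B$-linear, and $\B$ acts through $\theta_{i+j}$ and the inclusion $\Lambda_{i+j}\subseteq\Lambda_i\otimes\Lambda_j$. Consider the product of the polynomials $s(x_I)$ over all $j$-element subsets $I$ of $\{1,\dots,i+j\}$. It belongs to $\Lambda_{i+j}$, is nonzero at the origin, and is divisible by $1\otimes s$ in $\Lambda_i\otimes\Lambda_j$. So it kills $\NN_iu$, and $\NN_iu\subseteq T$.

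(3) The elements of $\B\setminus\fm$ act bijectively on $V$, so $V\cap T=0$. Let $u\in V$ and $U=\B u$. The space $U$ is finite dimensional, $E_\bb$ acts bijectively on it, and $E_{i\be}U=0$ for $i>\deg f$.

Let $\bw$ be above $g'$. We claim that $W^\mu_\bw U\subseteq T$. We may assume that $j=\det(\bw,\be)>0$, since otherwise $W^\mu_\bw=0$. The point $\bw+\bb$ is above $g$, so (\ref{equ factor}) at this point gives
$$W^\mu_\bw U\subseteq\sum_{i\ge1}W^\mu_{\bw+i\be}U .$$
The points $\bw+i\be$ are again above $g'$. By iteration we may restrict the sum to $i\ge i_0$, for any $i_0$. Since $\NN_j$ is graded and finitely generated, it follows that $W^\mu_\bw U\subseteq\big((\Lambda_j^+)^a\NN_j\big)U$ for every $a$.

Consider $S=\NN_j\otimes U$ with the action of $\B$ used in (2). It has a finite filtration whose factors are $\NN_j$ with $\B$ acting through $\theta_j$, so it is finitely generated over $\B$. The element $P_{m\be}-f(P_{m\be})$ of $\fm$ acts on $S$ as $-\kappa_mp_m\otimes1$ plus a commuting nilpotent operator. Hence $\Lambda_j^+$ acts nilpotently on each $S/\fm^aS$, and therefore
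$$W^\mu_\bw U\subseteq\bigcap_a\fm^a(\NN_jU).$$
The $\B$-module $\NN_jU$ is finitely generated, and $\B$ acts on it through a noetherian quotient. By Krull's intersection theorem the right-hand side is killed by an element of $1+\fm$. This proves the claim.

Finally, if $\bw\in\partial g'$, then $\bw+i\be$ is above $g'$ for $i\ge1$. The congruence follows from the claim and (\ref{equ factor}) at $\bw+\bb$.
\end{proof}

We now iterate this construction. Let $\phi$ be a Newton datum, $\ba$ the endpoint of $h_\phi$, and $\nu$ the smallest slope of $\phi$ ($\nu=\infty$ if there is none). Let $g$ be a polygon consisting of $h_\phi$ followed by a polygon $g'$ with slopes $<\nu$, possibly of length $0$. For a smooth module $Q$, an $R_g$-submodule $V$ of $\Omega_g(Q)$ is called \emph{$\phi$-adapted} if the operators $W_\bw-\chi_\phi(\bw)$, $\bw\in\partial h_\phi$, are locally nilpotent on $V$. It is \emph{strictly $\phi$-adapted} if they vanish on $V$. The polygon $g$ may depend on $V$.

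\begin{Proposition}\label{Prop reduce}
Let $Q$ be a smooth module generated by a strictly $\phi$-adapted subspace $V_0$. There is a surjection of $\nu$-modules $Q\to\overline Q$, functorial for surjections $Q\to Q'$ of smooth modules, with the following properties.
\begin{enumerate}
\item[\rm(1)] The image of $V_0$ generates $\overline Q$.
\item[\rm(2)] Every $\phi$-adapted subspace $V$ embeds into $\Omega^\nu_{g'}(\overline Q)$. For $\bw\in\partial g'$, the element $W^\nu_\bw$ acts on its image as $q^{-\langle\bw,\ba\rangle}W_{\bw+\ba}W_\ba^{-1}$ acts on $V$.
\item[\rm(3)] A vector of type $\psi$, where $\psi^{\ge\nu}=\phi$, is mapped to a vector of type $\psi^{<\nu}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on the number of slopes. If there are none, take $\overline Q=Q$. Otherwise let $Q_1$ be the module constructed for $\phi^{>\nu}$, and let $\ba_1$ be the endpoint of $h_{\phi^{>\nu}}$. Identify $V$ and $V_0$ with their images in $Q_1$. By Lemma \ref{Lem factor} and the induction hypothesis, $E_{i\be_\nu}$ acts on $V$ as zero if $i>\deg\phi_\nu$, and otherwise as
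$$q^{-\langle i\be_\nu,\ba_1\rangle}W_{i\be_\nu+\ba_1}W_{\ba_1}^{-1}.$$
The two factors commute by (\ref{equ commute}). By (\ref{equ chi}), $\B_\nu$ acts on $V$ with the single generalized weight $\phi_\nu$, and $V_0$ consists of $\nu$-extremal vectors of weight $\phi_\nu$. Apply Lemma \ref{Lem edge} to $Q_1$, with slope $\nu$ and $f=\phi_\nu$, and put $\overline Q=Q_1/T$. This is functorial and gives (1). Combining the congruence in Lemma \ref{Lem edge}(3) with the formula for $Q_1$ gives (2). Part (3) follows from (2) and (\ref{equ chi}).
\end{proof}

\begin{Corollary}\label{Cor commutative}
The algebra $R_h$ is the polynomial algebra in the $W_\bw$, $\bw\in\partial h$.
\end{Corollary}

\begin{proof}
Only commutativity remains to be shown. We prove by induction on $i$ that the modes on the $i$-th edge are central. Suppose that this holds for the first $i-1$ edges. Their modes generate a central polynomial subalgebra $R'$, over which $R_h$ is free. Let $\K'$ be an algebraic closure of the field of fractions of $R'$. The images of these modes in $\K'$ define a Newton datum $\phi$ over $\K'$, whose polygon consists of the first $i-1$ edges.

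The subspace $V=R_h\otimes_{R'}\K'$ of $\Delta_h\otimes_{R'}\K'$ is strictly $\phi$-adapted and generates this module. Let $\mu$ be the slope of the $i$-th edge. By Proposition \ref{Prop reduce}(2) and Lemma \ref{Lem factor}, the modes on this edge act on $V$ as scalar multiples of the elements $E_{l\be_\mu}\in\B_\mu$ act on its image. Hence they commute on $V$, and so in $R_h$. By (\ref{equ commute}) they are central.
\end{proof}

We regard $\chi_\phi$ as a character of $R_{h_\phi}$. For distinct Newton data $\phi$ and $\psi$, write $\phi\to\psi$ if, at the largest $\mu$ with $\phi_\mu\ne\psi_\mu$,
\begin{equation}\label{equ link}
\psi_\mu(t)=\phi_\mu(t)\prod_{i=1}^j\zeta(x_it)\qquad\text{for some }j\ge1\text{ and }x_i\in\K^*.
\end{equation}

\begin{Lemma}\label{Lem order}
The relations $\phi\to\psi$ and $\psi\to\phi$ never hold together. There is no infinite chain $\phi^0\to\phi^1\to\cdots$ of data with the same polygon.
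\end{Lemma}

\begin{proof}
Since $q_1,q_2$ are multiplicatively independent, there is a group homomorphism $\ell:\K^*\to\mathbb R$ with $\ell(q_1)=\ell(q_2)=1$. For a rational function $f=\prod(1-a_it)^{e_i}$, put $C(f)=\sum e_i\ell(a_i)^2$. Then $C(fg)=C(f)+C(g)$, and $C\ge0$ on polynomials. Moreover,
$$C(\zeta(xt))=2(\ell(x)+1)^2-\ell(x)^2-(\ell(x)+2)^2=-2.$$
So (\ref{equ link}) implies $C(\psi_\mu)\le C(\phi_\mu)-2$, which gives the first assertion. In a chain, the polynomial of the largest slope can change only finitely many times. Once it is constant, the same applies to the next slope, and so on.
\end{proof}

\begin{Proposition}\label{Prop linkage}
Let $Q$ be a smooth module generated by a vector $v$ of type $\phi$, and let $h=h_\phi$.
\begin{enumerate}
\item[\rm(1)] The generalized $\chi_\phi$-eigenspace of $R_h$ in $\Omega_h(Q)$ is $\K v$.
\item[\rm(2)] $Q$ has a unique maximal submodule.
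\item[\rm(3)] If $Q$ contains a vector of type $\psi\ne\phi$, then $\phi\to\psi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Apply Proposition \ref{Prop reduce} with $V_0=\K v$ and $g=h$. Then $g'$ has length $0$, so Lemma \ref{Lem factor} with $\mu=-\infty$ shows that $\overline Q$ is spanned by the image of $v$. The generalized eigenspace is $\phi$-adapted, so it embeds into $\overline Q$. This proves (1).

If $N$ is a proper submodule, then $Q/N$ is also generated by a vector of type $\phi$. Hence $\overline Q\to\overline{Q/N}$ is a surjection of one-dimensional spaces, and $N$ maps to zero in $\overline Q$. The sum of all proper submodules is therefore proper, which proves (2).

For (3), let $u$ have type $\psi$, and let $\mu$ be the largest number with $\phi_\mu\ne\psi_\mu$. Apply Proposition \ref{Prop reduce} to the datum $\phi^{>\mu}=\psi^{>\mu}$. The images of $v$ and $u$ are nonzero $\mu$-extremal vectors of weights $\phi_\mu$ and $\psi_\mu$, and the first generates $\overline Q$. Now Lemma \ref{Lem edge}(1) gives (\ref{equ link}).
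\end{proof}

For a Newton datum $\phi$ with polygon $h$, define the \emph{Verma type module}
$$M(\phi)=\Delta_h\otimes_{R_h}\K,$$
where $R_h$ acts on $\K$ by $\chi_\phi$.

\begin{Theorem}\label{Th construction}
The module $M(\phi)$ is the universal smooth module generated by a vector of type $\phi$. The ordered monomials in the $W_\bw$, $\bw\in\Pi_h\setminus\partial h$, give a basis of it. It has a unique simple quotient $L(\phi)$, which is a smooth $\W_r$-module if and only if $\phi$ has rank at most $r$. If $L(\phi)\cong L(\psi)$, then $\phi=\psi$.
\end{Theorem}

\begin{proof}
The first two assertions follow from the universal property of $\Delta_h$, Lemma \ref{Lem PBW} and Corollary \ref{Cor commutative}. The simple quotient is unique by Proposition \ref{Prop linkage}(2). If $\phi$ has rank $\rho$, then $W_k(z)$ vanishes on $L(\phi)$ for $k>\rho$, but not for $k=\rho$. If $L(\phi)\cong L(\psi)$ and $\phi\ne\psi$, then Proposition \ref{Prop linkage}(3) gives both $\phi\to\psi$ and $\psi\to\phi$, contrary to Lemma \ref{Lem order}.
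\end{proof}

\section{Simple smooth $\W_r$-modules}\label{Sec Classification}

The ground field is now $\CC$. We first find a minimal polygon, and then an eigenvector.

\begin{Lemma}\label{Lem minimal}
Let $M$ be a simple smooth $\W_r$-module. There is a polygon $h$ such that $\Omega_h(M)\ne0$ and $W_\ba$ acts injectively on $\Omega_h(M)$ for every vertex $\ba$ of $h$.
\end{Lemma}

\begin{proof}
Let $\rho$ be the largest integer with $W_\rho(z)\ne0$ on $M$. If $\rho=0$, take the polygon of length $0$. Suppose that $\rho\ge1$, and fix $0\ne v_0\in M$ and a polygon $h_0$ of length $\rho$ with $v_0\in\Omega_{h_0}(M)$. By simplicity, $M=\sum_n\E W_{\rho,n}\E v_0$. Hence $xv_0=v_0$ for a finite linear combination $x$ of monomials, each of which contains a mode of $W_\rho(z)$.

Let $h\le h_0$ be a polygon of length $\rho$ and $0\ne v\in\Omega_h(M)$. Write $v_0=yv$ with $y\in\E$. If $h(\rho)$ is below a bound depending only on $x$ and $h_0$, then every monomial in $x$ has level at most $-1$ with respect to $h$. Lemma \ref{Lem straight} then gives $v_0=x^ayv=0$ for large $a$, which is false. So $h(\rho)$ is bounded below, and by concavity there are only finitely many such $h$. Choose one for which $\Pi_h$ is minimal.

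If $\ba$ is a vertex of $h$, the kernel of $W_\ba$ on $\Omega_h(M)$ is $\Omega_{h'}(M)$, where $\Pi_{h'}=\Pi_h\setminus\{\ba\}$. It is zero by minimality.
\end{proof}

The next theorem plays the role of \cite[Theorem 4.1]{CYZ}.

\begin{Theorem}\label{Th eigenvector}
Let $M$ and $h$ be as in Lemma \ref{Lem minimal}. Then $M$ contains a vector of type $\phi$ for some Newton datum $\phi$ with polygon $h$.
\end{Theorem}

\begin{proof}
Write $R=R_h$ and $\Omega=\Omega_h(M)$. Let $d$ be the minimum of $\dim R/\fp$ over the associated primes $\fp$ of the $R$-module $\Omega$. Fix an algebraically closed field $\K$ of transcendence degree at least $d$ over $\CC$. Let $\Sigma$ be the nonempty set of $\CC$-algebra homomorphisms $\chi:R\to\K$ whose kernel $\fp$ is an associated prime of $\Omega$ with $\dim R/\fp=d$. By the choice of $h$, every $\chi\in\Sigma$ is nonzero on the modes at the vertices. We identify it with a Newton datum over $\K$ with polygon $h$. By Lemma \ref{Lem order}, we can choose $\chi\in\Sigma$ so that
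\begin{equation}\label{equ maximal}
\text{there is no $\chi'\in\Sigma$ with $\chi\to\chi'$.}
\end{equation}

Let $\fp=\ker\chi$, and take $v\in\Omega$ with annihilator $\fp$. Let $J$ be the largest submodule of $\Delta_h$ which is stable under the right action of $R$ and lies in the kernel of the map $\Delta_h\to M$, $\one\mapsto v$. It contains $\Delta_h\fp$. Put $\Delta=\Delta_h/J$, and let $\pi:\Delta\to M$ be the induced surjection. We shall prove that $\pi$ is injective.

Let $Q=\Delta\otimes_{R/\fp}\K$, formed by means of $\chi$. Since $\K$ is flat over $R/\fp$ and $\one R\cong R/\fp$, the generator $\one\otimes1$ of $Q$ is nonzero. It has type $\chi$. The space $Z=\Omega_h(\Delta)$ is a module over $R\otimes_\CC R$ through the left and right actions, and $Z\otimes_{R/\fp}\K\subseteq\Omega_h(Q)$.

{\bf Claim 1.} The only associated prime of $Z$ is the kernel of the multiplication map $R\otimes R\to R/\fp$.

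Let $\mathfrak P$ be an associated prime, and let $Y\subseteq Z$ be isomorphic to $A=(R\otimes R)/\mathfrak P$. The space $Y$ lies in the image of some $F_p\Delta_h$. So $A$ is finite over $R/\fp$ for the right action, and $\dim A\le d$.

We have $\pi(Y)\ne0$, since otherwise $\E Y$ would contradict the maximality of $J$. The $R$-submodule $\pi(Y)$ of $\Omega$ is killed by $\fp'=\mathfrak P\cap(R\otimes1)$, and $\dim R/\fp'\le\dim A\le d$. An associated prime of $\pi(Y)$ contains $\fp'$ and has dimension at least $d$, so it equals $\fp'$. Thus $\fp'$ is an associated prime of $\Omega$, $\dim R/\fp'=\dim A=d$, and $R/\fp\to A$ is a finite extension of domains.

Extend $\chi$ to an embedding $\iota:A\to\K$, and put $\chi'(b)=\iota(b\otimes1)$. Then $\chi'\in\Sigma$. The finite dimensional space $Y\otimes_{R/\fp}\K\subseteq\Omega_h(Q)$ has a quotient on which $R$ acts from the left by $\chi'$. Hence it contains a vector of type $\chi'$. Proposition \ref{Prop linkage}(3) and (\ref{equ maximal}) give $\chi'=\chi$. Therefore $\mathfrak P$ contains all $b\otimes1-1\otimes b$, and Claim 1 is proved.

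{\bf Claim 2.} The map $\pi$ is injective on $Z$.

By Claim 1, $Z$ is torsion free as a right $R/\fp$-module, and every $b\otimes1-1\otimes b$ acts locally nilpotently on it. So $Z$ embeds into the generalized $\chi$-eigenspace of $\Omega_h(Q)$, which is $\K(\one\otimes1)$ by Proposition \ref{Prop linkage}(1). Hence the two actions of $R$ on $Z$ coincide, and $Z$ has rank one over $R/\fp$. For $0\ne u\in Z$ there are then $b,b'\in R\setminus\fp$ with $bu=b'\one$. It follows that $b\pi(u)=b'v\ne0$, which proves Claim 2.

Suppose that $\ker\pi\ne0$. Choose a nonzero $u\in\ker\pi$ in the image of $F_p\Delta_h$, with $p$ minimal. A mode above $h$ has negative level, so it kills $u$ by the minimality of $p$. Thus $u\in Z$, contrary to Claim 2.

So $\pi$ is an isomorphism, and the right action of $R$ gives endomorphisms of $M$. Since $M$ is simple and of countable dimension over $\CC$, they are scalars by Dixmier's version of Schur's lemma. Hence $bv=\pi(\one b)\in\CC v$ for all $b\in R$. The eigenvalues at the vertices are nonzero, so $v$ is the required vector.
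\end{proof}

We can now state the classification.

\begin{Theorem}\label{Th main}
The map $\phi\mapsto L(\phi)$ is a bijection from the set of Newton data of rank at most $r$ to the set of isomorphism classes of simple smooth $\W_r$-modules.
\end{Theorem}

\begin{proof}
By Theorem \ref{Th eigenvector}, a simple smooth $\W_r$-module contains a vector of some type $\phi$, so it is a quotient of $M(\phi)$. Everything else is contained in Theorem \ref{Th construction}.
\end{proof}

Write each $\phi_\mu$ as a product of factors $1-at$. Then a Newton datum becomes a finite multiset of pairs $(\mu,a)\in\Q\times\CC^*$, and its rank is the sum of the denominators of the $\mu$ in lowest terms. This is the parametrization given in the abstract. In these terms we have a sufficient condition for $L(\phi)=M(\phi)$.

\begin{Corollary}\label{Cor simple}
Suppose that $\phi$ contains no two pairs $(\mu,a)$ and $(\mu,q_1^iq_2^ja)$ with integers $i,j\ge1$. Then $M(\phi)$ is simple. In particular, this holds whenever all edges of $h_\phi$ are primitive.
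\end{Corollary}

\begin{proof}
Suppose that $N$ is a nonzero proper cyclic submodule of $M(\phi)$, and let $N'$ be a maximal submodule of $N$. By Theorem \ref{Th main}, $N/N'$ contains a vector of some type $\psi$. Apply Proposition \ref{Prop linkage} to $M(\phi)/N'$. Part (1) shows that $\psi\ne\phi$, and part (3) gives a relation (\ref{equ link}).

Order $\CC^*$ partially by $x\le x'$ if $x'/x\in q_1^\N q_2^\N$. Among the $x_i$ in (\ref{equ link}), choose a minimal element $x$ and a maximal element $x'\ge x$. The factors $1-xt$ and $1-qx't$ in the denominator of $\prod\zeta(x_it)$ do not occur in its numerator. Since $\psi_\mu$ is a polynomial, both divide $\phi_\mu$. But $qx'/x=q_1^iq_2^j$ with $i,j\ge1$, contrary to the assumption.
\end{proof}

\section{Smooth modules over the deformed Virasoro algebra}\label{Sec Vir}

Put
$$\eta(x)=\exp\sum_{m\ge1}\frac{\kappa_m}{1+q^m}\frac{x^m}{m},\qquad\text{so that}\qquad\eta(x)\eta(qx)=\zeta(x).$$
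A smooth module over the \emph{deformed Virasoro algebra} \cite{SKAO} is a space $M$ with a field $T(z)=\sum_nT_nz^{-n}\in{\rm Hom}(M,M((z)))$ such that
\begin{equation}\label{equ Vir}
\eta(w/z)T(z)T(w)-\eta(z/w)T(w)T(z)=\frac{\kappa_1}{1-q}\big(\delta(qz/w)-\delta(qw/z)\big).
\end{equation}
The parameters $q,t,p$ of \cite{SKAO} are our $q_1,q_2^{-1},q$.

\begin{Proposition}\label{Prop Vir}
Let $n\in\N$ and $\lambda\in\CC$, with $\lambda\ne0$ if $n>0$. Up to isomorphism, there is exactly one simple smooth module $V(n,\lambda)$ over the deformed Virasoro algebra which contains a nonzero vector $v$ with
\begin{equation}\label{equ Whittaker}
T_nv=\lambda v,\qquad T_mv=0\quad(m>n).
\end{equation}
The modules $V(n,\lambda)$ are pairwise non-isomorphic, and every simple smooth module is one of them. If $n>0$, every smooth module generated by such a vector is simple.
\end{Proposition}

\begin{proof}
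We use the standard passage to $\mathfrak{gl}_2$, see \cite{FHSSY}. Let $F=\CC[b_{-1},b_{-2},\dots]$ be the Fock module of the Heisenberg algebra with $[b_m,b_{-m}]=-q^m\kappa_m/(m(1+q^m))$ for $m\ge1$. The vertex operator
$$B(z)=\exp\Big(\sum_{m\ge1}b_{-m}z^m\Big)\exp\Big(\sum_{m\ge1}b_mz^{-m}\Big)$$
satisfies $\eta(qw/z)B(z)B(w)=\,:\!B(z)B(w)\!:$. Put $B_2(z)=\,:\!B(z)B(z/q)\!:$. For a smooth module $M$, define fields on $M\otimes F$ by
$$W_1(z)=T(z)\otimes B(z),\qquad W_2(z)=1\otimes B_2(z),\qquad W_k(z)=0\quad(k>2).$$
Then (\ref{equ 11}) follows from (\ref{equ Vir}). The remaining relations (\ref{equ quadratic}) have zero right-hand side and follow from $\eta(x)\eta(qx)=\zeta(x)$. By Remark \ref{Rem fields}, $M\otimes F$ is a smooth $\W_2$-module.

A vector of $F$ is killed by the positive modes of $B_2(z)$ if and only if it is killed by all $b_m$ with $m\ge1$, that is, if and only if it is constant. The coefficients of the series $B_2(z_1)\cdots B_2(z_s)1$ span $F$. Hence $F$ is simple over the modes of $B_2(z)$ and has only scalar endomorphisms. It follows that the $\W_2$-submodules of $M\otimes F$ are the spaces $M'\otimes F$ with $M'$ a submodule of $M$, and that $M\otimes F$ determines $M$ up to isomorphism.

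A nonzero vector $v$ satisfies (\ref{equ Whittaker}) if and only if $v\otimes1$ has the type whose polygon passes through $(1,n)$ and ends at $(2,0)$, with eigenvalues $\lambda$ and $1$ at these points. Conversely, let $u\in M\otimes F$ have some type $\phi$. Since $W_2(z)u\ne0$, the polygon $h_\phi$ ends at a point $(2,m)$. The mode $W_{2,m}$ changes the degree in $F$ by $-m$ and has a nonzero eigenvalue on $u$. So $m=0$, $u=v\otimes1$, and $\phi$ is of the kind just described. All assertions except existence now follow from Theorem \ref{Th main} and Corollary \ref{Cor simple}.

For existence, recall the free field realization $T(z)=\Lambda(z)+\,:\!\Lambda(qz)^{-1}\!:$ of \cite{SKAO}, where $\Lambda(z)$ is a vertex operator on a Fock module with $\eta(w/z)\Lambda(z)\Lambda(w)=\,:\!\Lambda(z)\Lambda(w)\!:$. The verification of (\ref{equ Vir}) uses only this formula, so the scalar prefactor of $\Lambda(z)$ may be taken to be $az^{-n}$ with $a\in\CC^*$. The vacuum then satisfies (\ref{equ Whittaker}), with $\lambda=a$ if $n>0$ and $\lambda=a+a^{-1}$ if $n=0$. Take a simple quotient of the submodule that it generates.
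\end{proof}

Thus a simple smooth module over the deformed Virasoro algebra is either a highest weight module or a Whittaker module determined by a positive integer and one nonzero scalar. For the ordinary Virasoro algebra, the list in \cite{MZ} also contains many modules on which the top mode has no eigenvector.

\section{Examples}\label{Sec Examples}

\subsection{Highest weight modules}
Let $\phi_0=\prod_{i=1}^r(1-a_it)$ with $a_i\in\CC^*$, and $\phi_\mu=1$ for $\mu\ne0$. A vector of type $\phi$ is killed by all positive modes, and $W_{k,0}$ acts on it by the $k$-th elementary symmetric function of the $a_i$. So $M(\phi)$ is the usual Verma module. By Proposition \ref{Prop linkage}(2), its only simple quotient is the graded one, although $\W_r$ is not assumed to contain a grading operator.

\subsection{Whittaker modules}
Fix $1\le k<r$ and $\lambda,\lambda'\in\CC^*$. Consider the universal smooth $\W_r$-module generated by a vector $v$ with $W_{k,1}v=\lambda v$ and $W_{r,0}v=\lambda'v$, which is killed by all other positive modes. This is $M(\phi)$ for the polygon with edges $(k,1)$ and $(r-k,-1)$. Both are primitive, so the module is simple by Corollary \ref{Cor simple}. Conditions of this kind define the Whittaker vectors in \cite{AY,Ta}.

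More generally, take integers $n_1>\cdots>n_r$ and put $m_k=n_1+\cdots+n_k$. For any $\lambda_1,\dots,\lambda_r\in\CC^*$, the conditions
$$W_{k,m_k}v=\lambda_kv,\qquad W_{k,m}v=0\quad(m>m_k)\qquad(1\le k\le r)$$
define a simple high order Whittaker module.

\subsection{Modules of rank at most two}
The datum of rank $0$ gives the trivial module. The data of rank $1$ are the pairs $(n,a)\in\Z\times\CC^*$. In rank $2$ there are three families: two pairs with distinct integer slopes, two pairs with the same integer slope, and one pair with slope in $\frac12+\Z$. By Corollary \ref{Cor simple}, $M(\phi)$ is always simple in the first and third families. In the third family the top mode of $W_2(z)$ has odd index, as for the twisted deformed Virasoro algebra of \cite{BG2}. By Theorem \ref{Th main}, the modules $L(\phi)$ for these data are all the simple smooth $\W_2$-modules.

\begin{thebibliography}{99}\small

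\bibitem{AdY} D. Adamovi\'c, N. Yu, Whittaker modules for the principal $W$-algebra $\mathcal W^k(\mathfrak{sl}_3)$ via free field realizations, arXiv:2611.01428.

\bibitem{AKOS} H. Awata, H. Kubo, S. Odake, J. Shiraishi, Quantum $W_N$ algebras and Macdonald polynomials, Comm. Math. Phys. 179 (1996), 401--416.

\bibitem{AY} H. Awata, Y. Yamada, Five-dimensional AGT conjecture and the deformed Virasoro algebra, J. High Energy Phys. 01 (2010), 125.

\bibitem{BG1} M. Bershtein, R. Gonin, Twisted representations of algebra of $q$-difference operators, twisted $q$-$W$ algebras and conformal blocks, SIGMA 16 (2020), 077.

\bibitem{BG2} M. Bershtein, R. Gonin, Twisted and non-twisted deformed Virasoro algebra via vertex operators of $U_q(\widehat{\mathfrak{sl}}_2)$, Lett. Math. Phys. 111 (2021).

\bibitem{BP} P. Bouwknegt, K. Pilch, The deformed Virasoro algebra at roots of unity, Comm. Math. Phys. 196 (1998), 249--288.

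\bibitem{BS} I. Burban, O. Schiffmann, On the Hall algebra of an elliptic curve, I, Duke Math. J. 161 (2012), 1171--1231.

\bibitem{CYZ} Y. Chen, Y. Yao, K. Zhao, Simple smooth modules over the Ramond algebra and applications to vertex operator superalgebras, arXiv preprint, 2024.

\bibitem{FF} B. Feigin, E. Frenkel, Quantum $W$-algebras and elliptic algebras, Comm. Math. Phys. 178 (1996), 653--678.

\bibitem{FHSSY} B. Feigin, A. Hoshino, J. Shibahara, J. Shiraishi, S. Yanagida, Kernel function and quantum algebras, arXiv:1002.2485.

\bibitem{FR} E. Frenkel, N. Reshetikhin, The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras, Contemp. Math. 248 (1999), 163--205.

\bibitem{FT} V. Futorny, S. Tantubay, Whittaker constructions for quantum affine algebras, arXiv:2606.04554.

\bibitem{LPX} D. Liu, Y. Pei, L. Xia, Simple restricted modules for Neveu--Schwarz algebra, J. Algebra 546 (2020), 341--356.

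\bibitem{MZ} V. Mazorchuk, K. Zhao, Simple Virasoro modules which are locally finite over a positive part, Selecta Math. 20 (2014), 839--854.

\bibitem{N1} A. Negu\c{t}, The $q$-AGT-W relations via shuffle algebras, Comm. Math. Phys. 358 (2018), 101--170.

\bibitem{N2} A. Negu\c{t}, $W$-algebras associated to surfaces, Proc. London Math. Soc. 124 (2022), 601--679.

\bibitem{O} S. Odake, Comments on the deformed $W_N$ algebra, Internat. J. Modern Phys. B 16 (2002), 2055--2064.

\bibitem{PR} M. van der Put, M. Reversat, Galois theory of $q$-difference equations, Ann. Fac. Sci. Toulouse Math. 16 (2007), 665--718.

\bibitem{S} O. Schiffmann, Drinfeld realization of the elliptic Hall algebra, J. Algebraic Combin. 35 (2012), 237--262.

\bibitem{SKAO} J. Shiraishi, H. Kubo, H. Awata, S. Odake, A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions, Lett. Math. Phys. 38 (1996), 33--51.

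\bibitem{Ta} M. Taki, On AGT-W conjecture and $q$-deformed $W$-algebra, arXiv:1403.7016.

\end{thebibliography}

\end{document}
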